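\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Loc}{\operatorname{Localize}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Dec}{\operatorname{Decompose}}
\newcommand{\dtau}{d_{\tau}}
\newcommand{\dfoot}{d_{\operatorname{foot}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{The Optimal Query Complexity of Ranking from Pairwise Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
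We determine how many pairwise preferences must be queried in order to rank a set almost optimally.

The input is a set of $n$ elements with arbitrary, possibly non-transitive, preferences between pairs. We seek an order that violates at most $1+\eps$ times as many preferences as the best order does. For all $0<\eps\le1$ and all failure probabilities $2^{-\sqrt n}\le\delta\le1/3$, we show that
\[
\Theta\Bigl(\min\Bigl\{n^2,\ n\log n\,\log\frac1{\eps\delta}+\frac{n}{\eps^2}\Bigr\}\Bigr)
\]
queries are necessary and sufficient. The best earlier bound was $O(\eps^{-3}n\log^4n)$. For constant $\delta$, the optimal bound is attained in time $2^{\operatorname{poly}(1/\eps)}n\log n$.

We also compute the good decompositions introduced by Ailon, in nearly linear time, with $O(n\log n\log(1/\eps))$ queries in place of $O(\eps^{-6}n\log^5n)$. This too is optimal, for $\eps\ge n^{-0.01}$.
\end{abstract}

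\section{Introduction}

We consider active learning of a ranking when nothing is assumed about the preferences. There is a set $V$ of $n$ elements and an unknown tournament $W$ on $V$. A query names two elements and reveals which of them is preferred. The cost of a linear order is the number of pairs on which it disagrees with $W$. We want an order of cost at most $(1+\eps)\OPT$, where $\OPT$ is the minimum cost, and we want to find it with few queries.

With $W$ fully known, this is the minimum feedback arc-set problem in tournaments (MFAST). It is NP-hard \cite{Alon}, and Kenyon-Mathieu and Schudy \cite{KMS} gave a PTAS for it. QuickSort achieves expected approximation ratio $3$ with $O(n\log n)$ expected queries \cite{ACN,AM}. Ailon \cite{Ailon} was the first to reach ratio $1+\eps$ with a nearly linear number of queries. His main theorem uses $O(\eps^{-6}n\log^5n)$ queries to split $V$ into an ordered list of blocks that can then be learned by uniform sampling, a so-called good decomposition. Ailon, Begleiter and Ezra \cite{ABE} built an estimator of cost differences from $O(\eps^{-3}n\log^4n)$ queries. Starting from a constant factor approximation, one minimization of their estimator gives ratio $1+O(\eps)$, although they give no efficient procedure for that minimization. To our knowledge this is the best query bound to date. The method of \cite{Ailon} has also been adapted to streaming \cite{BJW}.

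We obtain tight bounds for both the ranking problem and the decomposition problem.
\begin{itemize}
\item For $2^{-\sqrt n}\le\delta\le1/3$, the query complexity of finding a $(1+\eps)$-approximate order with probability $1-\delta$ is $\Theta(\min\{n^2,\,n\log n\log\frac1{\eps\delta}+n/\eps^2\})$ (Theorems~\ref{thm:rank} and~\ref{thm:lower}).
\item A good decomposition can be found with $O(n\log n\log(1/\eps))$ queries in time $O(n\log n\log^2(1/\eps))$. The query bound is optimal for $\eps\ge n^{-0.01}$ (Theorems~\ref{thm:dec} and~\ref{thm:lower}).
\item For constant $\delta$, the optimal number of queries for ranking is achieved by a PTAS with running time $2^{O(\eps^{-12})}n\log n$ (Theorem~\ref{thm:ptas}).
\end{itemize}
Thus, for fixed $\eps$ and $\delta$, approximating MFAST costs the same as sorting, up to a constant factor. Unlike sorting, it needs $\Theta(n\log^2n)$ queries if the failure probability must be $1/n$. We do not claim nearly linear time together with the optimal dependence on $\delta$.

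The upper bounds rest on a structural fact. Fix a constant factor approximation $\pi$. Each element can be given a window of positions around its place in $\pi$, so that every optimal order keeps it inside its window and the windows have total length $O(\OPT)$. Only $O(\OPT)$ pairs then matter, and a uniform sample of $O(n/\eps^2)$ of them is enough. To find the windows we only have to detect noise of \emph{constant} density. This takes $O(\log(1/\eps))$ queries per element at each of $\log n$ distance scales, and the lower bound shows that these tests cannot be avoided.

Windows of this kind were used by Karpinski and Schudy \cite{KaS} for exact algorithms. They showed that an optimal order moves $v$ by at most $4\sqrt{2C(\pi)}+2b_v$, where $C(\pi)$ is the cost of $\pi$ and $b_v$ is the part of it involving $v$. Those windows can have total length $n\sqrt{\OPT}$, and $b_v$ is expensive to estimate. Our Lemma~\ref{lem:local} replaces both terms by local quantities.

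Several other ingredients come from earlier work. Sampling at exponentially growing distances appears in \cite{Ailon,ABE}. Querying only where plausible hypotheses disagree is standard in active learning \cite{BBL}. Combining cuts with single element moves is the idea of \cite{KMS}. Section~\ref{sec:ptas} adapts the batch and guess technique of Goldreich, Goldwasser and Ron \cite{GGR}. The $n/\eps^2$ term of the lower bound is a biased coin argument, as in \cite{Kaa,BDL}.

\section{Notation and Basic Lemmata}

\subsection{Orders and Good Decompositions}

An order is a bijection $\sigma:V\to[n]$, and $\sigma(v)$ is the rank of $v$. We write $C_W(\sigma)$ for its cost and $\OPT(W)$, or just $\OPT$, for the minimum cost. The restriction of $W$ to a subset $U$ is $W|_U$. We take $n$ to be sufficiently large. Query bounds are worst case unless stated otherwise.

Let $\dtau(\pi,\sigma)$ count the pairs ordered differently by $\pi$ and $\sigma$, and let $\dfoot(\pi,\sigma)=\sum_v|\pi(v)-\sigma(v)|$. The triangle inequality and the inequality of Diaconis and Graham \cite{DG} give
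\begin{equation}\label{eq:dist}
|C_W(\pi)-C_W(\sigma)|\le\dtau(\pi,\sigma)\le C_W(\pi)+C_W(\sigma),\qquad \dtau\le\dfoot\le2\dtau .
\end{equation}

\begin{defn}[after \cite{Ailon}]\label{def:good}
A \emph{decomposition} is an ordered partition $V_1,\dots,V_k$ of $V$ into blocks. An order \emph{respects} it if it puts $V_i$ before $V_j$ whenever $i<j$. A block is \emph{big} if it has more than $\log n/\log\log n$ elements. The decomposition is \emph{$(\eps,c)$-good} if it has two properties.
\begin{itemize}
\item Local chaos: $\sum_{V_i\text{ big}}\OPT(W|_{V_i})\ge c\,\eps^2\sum_{V_i\text{ big}}\binom{|V_i|}2$.
\item Approximate optimality: some order respecting it has cost at most $(1+\eps)\OPT$.
\end{itemize}
\end{defn}

The definition in \cite{Ailon} is written with $c=1$. The analysis there establishes the two properties up to unspecified constant factors, which amounts to an absolute constant $c>0$, and Theorem~\ref{thm:dec} has the same form. If $c=1$ is required, a $(1+\eps)$-approximate order split into singletons is $(\eps,1)$-good, so Theorems~\ref{thm:rank} and~\ref{thm:ptas} apply.

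\subsection{Windows and the Surrogate Tournament}\label{sec:windows}

Given a reference order $\pi$, we identify $V$ with $[n]$ so that $\pi$ is the identity. Let $B$ be the set of \emph{back pairs}, on which $W$ disagrees with $\pi$, and let $b_v$ count the back pairs containing $v$. Let $\Inv(\sigma)$ be the set of pairs on which $\sigma$ disagrees with $\pi$. Then
\begin{equation}\label{eq:cost}
C_W(\sigma)=|B|+|\Inv(\sigma)|-2|\Inv(\sigma)\cap B| .
\end{equation}

Suppose each $v$ has an integer \emph{radius} $\rho_v\in[0,n]$. Its \emph{window} is $I_v=\{x\in[n]:|x-v|\le\rho_v\}$. Put
\[
S=\sum_v\rho_v,\qquad R=\bigl\{\{u,v\}:0<|u-v|\le2\max(\rho_u,\rho_v)\bigr\},
\]
so that $|R|\le4S$. A \emph{placement} is a map $p:V\to[n]$. We identify it with the order that sorts the pairs $(p(v),v)$ lexicographically. It is \emph{admissible} if $p(v)\in I_v$ for all $v$, and in that case $\Inv(p)\subseteq R$.

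The \emph{surrogate} $W'$ is the tournament that agrees with $W$ on $R$ and with $\pi$ elsewhere. Reading it outside $R$ costs no query. By (\ref{eq:cost}),
\begin{equation}\label{eq:phi}
\Phi(\sigma):=C_{W'}(\sigma)+|B\setminus R|=C_W(\sigma)+2|\Inv(\sigma)\cap(B\setminus R)| .
\end{equation}
So $\Phi\ge C_W$ everywhere, with equality on admissible placements.

\subsection{Basic Sampling Results}

\begin{lem}\label{lem:init}
With $O(n\log n\log(1/\delta))$ queries one can find an order that has cost at most $120\OPT$ with probability at least $1-\delta$. The additional time is $O(n\log^2(1/\delta))$.
\end{lem}
\begin{proof}
On every tournament, QuickSort has expected cost at most $3\OPT$ \cite{ACN} and makes $O(n\log n)$ expected queries \cite{AM}. Stop it at eight times the latter bound, with an arbitrary output. It then has cost at most $24\OPT$ with probability at least $3/4$; call such a run good.

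Among $O(\log(1/\delta))$ runs, more than half are good with probability $1-\delta$. By (\ref{eq:dist}), good runs are within $\dfoot$-distance $96\OPT$ of one another. Return the run that is the center of the smallest $\dfoot$-ball containing more than half of the runs. This ball has radius at most $96\OPT$ and contains a good run. Apply (\ref{eq:dist}) again.
\end{proof}

We use the following standard form of the VC inequality \cite[Section 3]{BouBL}. Its proof, by symmetrization, chaining and bounded differences, does not need the variables to be identically distributed.

\begin{lem}\label{lem:vc}
Let $X_1,\dots,X_m$ be independent, and let $\mathcal F$ be a finite family of sets of VC dimension at most $d$, where $d\ge1$. Put $\Delta=\max_{F\in\mathcal F}|\sum_i(\mathbf 1_{X_i\in F}-\Pr[X_i\in F])|$. Then $\E\Delta=O(\sqrt{md})$, and $\Delta=O(\sqrt{m(d+\log(1/\delta))})$ with probability at least $1-\delta$.
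\end{lem}

Orders, viewed as classifiers of pairs, have VC dimension at most $n-1$ \cite{RA,Ailon}. The reason is that any $n$ pairs contain a cycle, and no order orients a cycle cyclically.

\section{A Query Optimal Algorithm for Ranking}\label{sec:rank}

In this section we prove the upper bound for ranking, leaving running time to Section~\ref{sec:ptas}.

\begin{thm}\label{thm:rank}
Let $0<\eps\le1$ and $0<\delta\le1/3$. There is an algorithm that makes
\[
O\Bigl(n\log n\log\frac1{\eps\delta}+\frac{n+\log(1/\delta)}{\eps^2}\Bigr)
\]
queries and, with probability at least $1-\delta$, returns an order of cost at most $(1+\eps)\OPT$.
\end{thm}

\subsection{How Far an Optimal Order Can Move an Element}

Fix any reference order. Let $b_v(t)$ count the back pairs $\{u,v\}$ with $|u-v|\le t$. A \emph{scale} is a power of two in $[1,2n]$. Put $\alpha=2^{-10}$, and call the scale $s$ \emph{noisy} for $v$ if $b_v(s)\ge2\alpha s$. Let $r_v$ be the largest noisy scale for $v$, or $0$ if there is none. Then
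\begin{equation}\label{eq:bv}
b_v(t)\le2r_v+t/256\qquad\text{for all }t\ge0 .
\end{equation}
It is enough to check this for $1\le t\le n$. Take the scale $s\in[t,2t)$. Either $s\le r_v$ and $b_v(t)\le2s\le2r_v$, or $s$ is not noisy and $b_v(t)<2\alpha s<t/256$.

Finally, let
\[
h(v)=|\{u:\ r_u>0,\ |u-v|\le5000\,r_u\}| .
\]

\begin{lem}[Locality]\label{lem:local}
Every optimal order $\sigma$ satisfies $|\sigma(v)-v|\le\max\{100\,r_v,\,1000\,h(v)\}$ for all $v$.
\end{lem}
\begin{proof}
Write $m_u=|\sigma(u)-u|$, and call $u$ \emph{unexplained} if $m_u>100r_u$. We may assume that $v$ is unexplained. Among the unexplained $w$ with $|w-v|\le4m_w$, choose one that maximizes $M=m_w$. Since $v$ is a candidate, $M\ge m_v\ge1$. Let
\[
X=\{u:\ 1000\,r_u\ge\max(M,|u-w|)\}.
\]
Each $u\in X$ has $r_u>0$ and $|u-v|\le|u-w|+4M\le5000r_u$. Hence $h(v)\ge|X|$, and it suffices to prove $|X|\ge M/1000$. Suppose that $|X|<M/1000$. We first note:
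\begin{quote}
$(*)$ If $u\notin X$ and the interval between $u$ and $\sigma(u)$ comes within distance $2M$ of $w$, then $m_u\le2M$.
\end{quote}
Indeed, if $m_u>2M$, then $|u-w|\le2m_u$ and $|u-v|\le4m_u$. By the choice of $w$, the element $u$ is not unexplained. So $1000r_u\ge10m_u$, which puts $u$ in $X$.

By symmetry, assume $\sigma(w)=w+M$. Let $T=\{u:w\le\sigma(u)<w+M\}$ be the set of the $M$ elements just before $w$ in $\sigma$. Moving $w$ in front of them does not lower the cost, so at least $M/2$ of them are preferred to $w$. Such an element $u$ with $u>w$ forms a back pair with $w$. If moreover $u\notin X$, then $|u-w|\le3M$ by $(*)$. By (\ref{eq:bv}), the number of these $u$ is at most $2r_w+3M/256<0.032M$. Therefore
\[
F=\{u\in T\setminus X:\ u<w\}\quad\text{has}\quad|F|\ge0.467M .
\]
The number of elements with $\sigma(u)<w\le u$ equals the number with $u<w\le\sigma(u)$. Therefore
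\[
F'=\{u\notin X:\ \sigma(u)<w\le u\}\quad\text{has}\quad|F'|\ge0.466M .
\]

Let $J=\{u:w-2M\le\sigma(u)<w+M\}$. This set has at most $3M$ elements and is consecutive in $\sigma$. It contains $F$, and by $(*)$ it contains $F'$. Every pair from $F\times F'$ is inverted, so $J$ contains more than $0.21M^2$ inverted pairs.

On the other hand, $(*)$ shows that each $u\in J\setminus X$ lies in $[w-4M,w+3M]$. In particular $r_u<4M/1000$. By (\ref{eq:bv}), $u$ forms at most $b_u(7M)<0.036M$ back pairs within $J\setminus X$. So the number of back pairs in $J$ is at most
\[
3M|X|+\tfrac12\cdot3M\cdot0.036M<0.06M^2 .
\]
Now rearrange $J$ according to the reference order. This affects only pairs within $J$. By (\ref{eq:cost}) it lowers the cost by at least $0.21M^2-2\cdot0.06M^2>0$, contradicting the optimality of $\sigma$.
\end{proof}

\subsection{Estimating the Windows}

Algorithm~\ref{alg:loc} estimates the bound of Lemma~\ref{lem:local}. The parameter $\varphi\ge0$ lets it skip small scales. It is zero except in Section~\ref{sec:chaos}.

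\begin{algorithm}[ht]
\caption{$\Loc(W,\eps,\delta,\varphi)$}\label{alg:loc}
\begin{algorithmic}[1]
\STATE $\pi\leftarrow$ the order of Lemma~\ref{lem:init}, with failure probability $\delta/2$; take it as the reference order
\STATE $\eta\leftarrow\eps\delta/24$,\quad $k\leftarrow\lceil8\alpha^{-1}\ln(1/\eta)\rceil$
\FOR{every $v\in V$ and every scale $s>\varphi$}
\STATE draw $k$ independent uniform $j\in\{\pm1,\dots,\pm s\}$, and query $\{v,v+j\}$ whenever $v+j\in[n]$
\STATE flag $s$ for $v$ if at least $\alpha k/2$ of the draws give back pairs
\ENDFOR
\STATE $\hat r_v\leftarrow$ the maximum of $\lfloor\varphi\rfloor$ and the scales flagged for $v$
\STATE $\hat h(v)\leftarrow|\{u:\hat r_u>0,\ |u-v|\le5000\hat r_u\}|$
\RETURN $\pi$ and the radii $\rho_v=\min\{n,\max\{100\hat r_v,\,2000\hat h(v)\}\}$
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:loc}
Let $0<\eps\le1$ and $0<\delta\le1/3$. $\Loc$ makes $O(n\log n\log\frac1{\eps\delta})$ queries and takes additional time $O(n\log^2(1/\delta))$. There is an absolute constant $K_0$ such that, with probability at least $1-\delta$,
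\begin{enumerate}
\item[(L1)] $S\le K_0(\OPT+n\varphi)$, and
\item[(L2)] some admissible placement has cost at most $\OPT+\eps S$.
\end{enumerate}
\end{prop}
\begin{proof}
The resource bounds are immediate, since $\hat h$ can be computed by prefix sums. Fix $\pi$ with $|B|\le120\OPT$. One draw at scale $s$ gives a back pair with probability $b_v(s)/(2s)$.

For (L1), let $s_v=8b_v/\alpha$. By the binomial tail bound, a scale $s>s_v$ is flagged for $v$ with probability at most
\[
\bigl(eb_v/(\alpha s)\bigr)^{\alpha k/2}\le\eta\,(s_v/s)^2 .
\]
The flagged scales above $s_v$ therefore have expected sum at most $2\eta s_v$. By Markov's inequality, except with probability $2\eta$,
\[
\sum_v\hat r_v\le n\varphi+2\sum_vs_v=n\varphi+32|B|/\alpha .
\]
Since $\sum_v\hat h(v)\le10001\sum_v\hat r_v$, this gives (L1).

For (L2), a Chernoff bound gives $\Pr[\hat r_u<r_u]\le e^{-\alpha k/8}\le\eta$ for every $u$. An element counted in $h(v)$ is also counted in $\hat h(v)$ unless $\hat r_u<r_u$. So $\Pr[\hat h(v)<h(v)/2]\le2\eta$ by Markov's inequality.

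Fix an optimal $\sigma$, put $m_v=|\sigma(v)-v|$, and call $v$ \emph{missed} if $m_v>\rho_v$. By Lemma~\ref{lem:local}, each $v$ is missed with probability at most $2\eta$. Let $Y$ be the sum of $m_v$ over the missed elements. Except with probability $10\eta/\eps$,
\[
Y\le\frac\eps5\sum_vm_v\le\frac\eps5(Y+S),\qquad\text{and hence}\qquad Y\le\eps S/4 .
\]
Start with the placement $\sigma$, and reset the position of each missed $v$ to $v$, one at a time. No position ever holds more than two elements, so resetting $v$ changes at most $2(m_v+1)\le4m_v$ pairs. The result is admissible and has cost at most $\OPT+4Y$. The total failure probability is at most $\delta/2+2\eta+10\eta/\eps\le\delta$.
\end{proof}

\subsection{Sampling Inside the Windows}

\begin{lem}\label{lem:sample}
Given a reference order and radii, $m=O(\eps^{-2}(n+\log(1/\delta)))$ queries produce a multiset $A$ of back pairs with the following property. With probability at least $1-\delta$, the function
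\[
\hat\Phi(\sigma)=|\Inv(\sigma)|-\frac{8S}{m}\,|\{e\in A:\ e\in\Inv(\sigma)\}|
\]
satisfies $\bigl|\hat\Phi(\sigma)+|B|-\Phi(\sigma)\bigr|\le\eps S$ for all orders $\sigma$.
\end{lem}
\begin{proof}
If $S=0$, take $A$ empty. Otherwise consider the $4S$ \emph{slots} $(v,j)$ with $1\le|j|\le2\rho_v$. Assign each pair in $R$ to the slot $(v,u-v)$, where $v$ is its member of larger radius, with ties broken by index. Draw $m$ independent uniform slots, query the pairs assigned to them, and put the back pairs among these in $A$.

We have $\Phi(\sigma)=|B|+|\Inv(\sigma)|-2|\Inv(\sigma)\cap B\cap R|$. The sets $\Inv(\sigma)\cap B\cap R$, viewed as sets of slots, form a family of VC dimension at most $n-1$. Apply Lemma~\ref{lem:vc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Run $\Loc(W,\eps,\delta/2,0)$, apply Lemma~\ref{lem:sample} with failure probability $\delta/2$, and return a minimizer $\hat\sigma$ of $\hat\Phi$. By (\ref{eq:phi}), (L2) and (L1),
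\[
C_W(\hat\sigma)\le\Phi(\hat\sigma)\le\min\Phi+2\eps S\le\OPT+3\eps S\le(1+3K_0\eps)\OPT .
\]
Rescale $\eps$.
\end{proof}

\section{A Query Optimal Algorithm for Good Decompositions}\label{sec:dec}

We now improve the main theorem of \cite{Ailon}. The term $n/\eps^2$ disappears here, because only $O(\eps^2n)$ elements need an accurate estimate.

\begin{thm}\label{thm:dec}
There is an absolute constant $c>0$ for which the following holds. For $1/n\le\eps\le1/2$, an $(\eps,c)$-good decomposition can be found with probability at least $0.9$, using $O(n\log n\log(1/\eps))$ queries and $O(n\log n\log^2(1/\eps))$ time.
\end{thm}

\subsection{Cutting Where Few Windows Cross}

\begin{lem}\label{lem:cut}
Let $0<\eps\le1$. There is a procedure $\Cut(W,\pi,\rho,\eps)$ that takes any tournament, reference order and radii, uses $O(n)$ queries and $O(n\log n)$ time, and returns a decomposition $\cQ$ with the following properties.
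\begin{enumerate}
\item[(C1)] $\sum_{U\in\cQ}\binom{|U|}2\le K_1S/\eps^2$, where $K_1$ is an absolute constant.
\item[(C2)] There is a random variable $Z\ge0$ with $\E Z=O(\eps S)$ such that, for every admissible $p$, some order respecting $\cQ$ has cost at most $C_W(p)+Z$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Cells.} For $x\in\mathbb Z$, let $H(x)=|\{v:\rho_v\ge1,\ |x-v|\le2\rho_v\}|$. For a set $Q$, let $H(Q)=\sum_{x\in Q}H(x)$. Then $H(\mathbb Z)\le5S$.

Consider the dyadic intervals $Q=(j2^a,(j+1)2^a]\cap\mathbb Z$ with $a\ge0$. Write $3Q$ for the union of $Q$ and its two neighbors of the same length. Call $Q$ \emph{hot} if $H(Q)\ge\eps^2|Q|^2$, and \emph{warm} if it or one of those neighbors is hot. The \emph{cells} are the maximal warm intervals, together with the remaining single points, which we call \emph{cold}. The cells partition $\mathbb Z$, and $H$ vanishes on cold cells. Prefix sums locate the cells meeting $[n]$ in time $O(n\log n)$.

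A proper dyadic ancestor $Q'$ of a cell $Q$ is not warm. Hence
\begin{equation}\label{eq:light}
H(3Q')<3\eps^2|Q'|^2,\qquad H(Q)<4\eps^2|Q|^2 .
\end{equation}
Each warm cell lies in $3Q^*$ for some maximal hot interval $Q^*$ that is at least as long. The maximal hot intervals are disjoint, so
\begin{equation}\label{eq:warm}
\sum_{Q\text{ warm cell}}|Q|^2\le3\sum_{Q^*}|Q^*|^2\le15S/\eps^2 .
\end{equation}

\emph{The procedure.} In each cell $Q\subseteq[n]$, choose a point $x_Q$ minimizing $H$, and cut $[n]$ just after $x_Q$. This divides $[n]$ into segments, each contained in at most two consecutive cells. Call $v$ \emph{split} if $I_v$ meets more than one segment. A split element is counted in $H(x_Q)$ for some cut $x_Q\in I_v$; fix such a cell $Q=Q(v)$. We have $H(x_Q)\le H(Q)/|Q|\le4\eps^2|Q|$. So there are at most $4\eps^2n$ split elements, and
\begin{equation}\label{eq:charge}
\sum_{v\text{ split}}|Q(v)|\le\sum_QH(x_Q)|Q|\le5S .
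\end{equation}

Put $y_{uv}=-1$ for back pairs and $y_{uv}=1$ otherwise. For a split $v$ and $x\in I_v$, let $g_v(x)$ be the sum of $y_{uv}$ over all $u$ between $v$ (exclusive) and $x$ (inclusive). Estimate $g_v$ by $\hat g_v$, using $\lceil\eps^{-2}\rceil$ uniform samples from $I_v$. Apply Lemma~\ref{lem:vc} to intervals, separately for the two signs. It shows that $e_v=\max_x|\hat g_v(x)-g_v(x)|$ has expectation $O(\eps\rho_v)$.

Let $x_v$ minimize $\hat g_v$ if $v$ is split, and let $x_v=v$ otherwise. The blocks of $\cQ$ group the elements by the segment containing $x_v$. At most $8n$ samples are drawn, and sorting them gives all the $x_v$ in time $O(n\log n)$.

\emph{Proof of (C1).} Suppose a segment is determined by the cells $Q_1,Q_2$, one of which may be absent at an end of $[n]$. Each member of its block lies in the segment or is counted by $H$ at one of the bounding cuts. So the block has at most $5(|Q_1|+|Q_2|)$ elements. It has at most one element if neither cell is warm. Each cell is used for at most two segments, so (\ref{eq:warm}) gives (C1).

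\emph{Proof of (C2).} Let $v$ be split, and let $p$ be any admissible placement with $p(v)=x$. The pairs containing $v$ cost $b_v+\sum y_{uv}$, where the sum is over the $u$ inverted with $v$. If $x\notin I_u$, then $u$ and $p(u)$ are strictly on the same side of $x$. Such a $u$ is inverted with $v$ exactly when it appears in the sum $g_v(x)$.

Let $\ell$ count the elements $u$ with $\rho_u\ge1$ and $x\in I_u$. This count includes $v$, and the only other element whose window contains $x$ is $x$ itself. So the pairs containing $v$ cost $b_v+g_v(x)$, up to an error of at most $\ell$.

We next bound $\ell$. At least $\ell/4$ of these $\ell$ elements have $\rho_u\ge\ell/4$. This is clear for $\ell\le4$, and for $\ell>4$ at most $3\ell/4$ integers are at distance less than $\ell/4$ from $x$. Hence $H(y)\ge\ell/4$ whenever $|y-x|\le\ell/4$. Let $Q'$ be the smallest proper ancestor of $Q(v)$ of length at least $2\rho_v$. Then $x\in3Q'$, and (\ref{eq:light}) gives
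\[
\frac\ell4\,\min\Bigl\{\frac\ell4,\,3|Q'|\Bigr\}\le H(3Q')<3\eps^2|Q'|^2 .
\]
Thus $\ell\le7\eps|Q'|\le28\eps(|Q(v)|+\rho_v)$.

Now start from an admissible $p$, and move the split elements to their positions $x_v$, one at a time. Every intermediate placement is admissible, and the last one respects $\cQ$. Moving $v$ raises the cost by at most $2e_v+56\eps(|Q(v)|+\rho_v)$. Let $Z$ be the sum of these bounds. By (\ref{eq:charge}), $\E Z=O(\eps S)$.
\end{proof}

\subsection{Reaching Local Chaos}\label{sec:chaos}

One call to $\Loc$ and one to $\Cut$ leave $O(\OPT/\eps^2)$ pairs inside blocks. Local chaos asks for more, since it compares this number with the optimum \emph{inside} the blocks. Algorithm~\ref{alg:dec} refines the blocks until that holds.

Let $\Lambda$ be a large constant, to be chosen below, and assume $\Lambda\eps<1/2$. Put
\[
\theta_t=\max\{2^{-2^{t-1}},\,\Lambda\eps\},
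\]
and let $\tau=O(\log\log(1/\eps))$ be the first $t$ with $\theta_t=\Lambda\eps$. The symbols $B$, $R$, $W'$ and $\Phi$ always refer to the first call to $\Loc$. Given a decomposition $\cP_t$, let $W_t$ be the tournament on the union of its big blocks that agrees with $W'$ within blocks and with the block order between them. Then
\[
\OPT(W_t)=\sum_{U\in\cP_t\text{ big}}\OPT(W'|_U).
\]

\begin{algorithm}[ht]
\caption{$\Dec(W,\eps)$}\label{alg:dec}
\begin{algorithmic}[1]
\STATE $(\pi,\rho)\leftarrow\Loc(W,\eps,1/100,0)$,\quad $S_0\leftarrow\sum_v\rho_v$,\quad $\cP_1\leftarrow\Cut(W',\pi,\rho,\eps)$
\FOR{$t=1,\dots,\tau$}
\STATE if $\cP_t$ has no big block, return $\cP_t$\label{line:none}
\STATE $\varphi_t\leftarrow\theta_tS_0/(2K_0n)$,\quad $(\pi_t,\rho^t)\leftarrow\Loc(W_t,\eps,1/(100\tau),\varphi_t)$,\quad $S_t\leftarrow\sum_v\rho^t_v$
\STATE if $S_t\ge\theta_tS_0$, return $\cP_t$\label{line:chaos}
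\STATE if $t=\tau$, return $\cP_t$ with its big blocks broken into singletons in the order $\pi_t$\label{line:break}
\STATE $\cQ_t\leftarrow\Cut(W_t,\pi_t,\rho^t,\eps/\sqrt{\theta_t})$
\STATE $\cP_{t+1}\leftarrow\cP_t$ with each big block replaced by its nonempty intersections with the blocks of $\cQ_t$, in order
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
It suffices to obtain ratio $1+O(\eps)$ and chaos $\Omega(\eps^2)$ for small $\eps$, since rescaling $\eps$ only changes $c$. With probability at least $0.98$, every call to $\Loc$ satisfies (L1) and (L2). In particular $S_0\le K_0\OPT$. If $S_0=0$, then $\pi$ is optimal and $\cP_1$ consists of singletons, so assume $S_0>0$.

\emph{Approximate optimality.} Let $\Phi(\cP)$ be the minimum of $\Phi$ over orders respecting $\cP$. Let $Z_0$ be the variable in (C2) for the first call to $\Cut$, and $Z_t$ the one for the call in round $t$ (zero if there is no such call). By (L2) and (\ref{eq:phi}), $\Phi(\cP_1)\le\OPT+\eps S_0+Z_0$.

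If round $t$ calls $\Cut$, then some order respecting $\cQ_t$ has $W_t$-cost at most $\OPT(W_t)+\eps S_t+Z_t$. Using this order inside the big blocks shows that
\[
\Phi(\cP_{t+1})\le\Phi(\cP_t)+\eps S_t+Z_t .
\]
In such a round $S_t<\theta_tS_0$, so $Z_t$ has conditional expectation $O(\eps\sqrt{\theta_t}\,S_0)$. The sum $\sum_{t<\tau}\sqrt{\theta_t}$ is bounded independently of $\Lambda$. By Markov's inequality, except with a further probability $0.01$,
\begin{equation}\label{eq:drift}
\Phi(\cP_t)\le\OPT+K_2\eps S_0\qquad\text{for all }t,
\end{equation}
where $K_2$ does not depend on $\Lambda$. We now fix $\Lambda=8K_0K_2$, taking $K_0,K_2\ge1$.

If line~\ref{line:break} returns, then $\pi_t$ differs from the placement in (L2) on at most $4S_t$ pairs. So $C_{W_t}(\pi_t)\le\OPT(W_t)+5S_t$, and breaking the blocks adds at most $5\Lambda\eps S_0$ to $\Phi$. In every case the output is respected by an order of cost $\OPT+O(\eps S_0)=(1+O(\eps))\OPT$.

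\emph{Local chaos.} This is vacuous for lines~\ref{line:none} and~\ref{line:break}, so suppose that line~\ref{line:chaos} returns $\cP_t$. The sums below range over its big blocks $U$. We claim that
\begin{equation}\label{eq:pairs}
\sum_U\binom{|U|}2\le2K_1\theta_tS_0/\eps^2 .
\end{equation}
For $t=1$ this is (C1). For $t>1$, (C1) gives the bound $K_1S_{t-1}\theta_{t-1}/\eps^2$, and $S_{t-1}\theta_{t-1}\le\theta_{t-1}^2S_0\le\theta_tS_0$. Next, (L1) and $S_t\ge\theta_tS_0$ give
\[
\OPT(W_t)\ge\theta_tS_0/(2K_0).
\]

It remains to pass from $W'$ to $W$. Let $\sigma$ attain $\Phi(\cP_t)$. The pairs on which $\sigma$ disagrees with $W'$ but not with $W$ form the set $\Inv(\sigma)\cap(B\setminus R)$. By (\ref{eq:phi}) and (\ref{eq:drift}), this set has size at most $K_2\eps S_0$. Also $C_W(\sigma)\le\OPT+K_2\eps S_0$, so reordering the big blocks optimally for $W$ saves at most $K_2\eps S_0$. Since $\theta_t\ge\Lambda\eps$, we obtain
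\[
\sum_U\OPT(W|_U)\ \ge\ \OPT(W_t)-2K_2\eps S_0\ \ge\ \frac{\theta_tS_0}{4K_0}\ \ge\ \frac{\eps^2}{8K_0K_1}\sum_U\binom{|U|}2 ,
\]
where the last step is (\ref{eq:pairs}).

\emph{Queries and time.} The first call to $\Loc$ makes $O(n\log n\log(1/\eps))$ queries. The later uses of Lemma~\ref{lem:init} and all calls to $\Cut$ make $O(\tau\log(100\tau)\,n\log n)$, which is within the same bound.

It remains to count the scale tests in round $t$. They need a query only when they hit a pair of $R$. Let $d_v$ count the pairs of $R$ containing $v$, so that $\sum_vd_v\le8S_0$. A draw for $v$ at scale $s$ hits $R$ with probability at most $\min\{1,d_v/(2s)\}$, and each test has $O(\log(1/\eps))$ draws. By concavity of the logarithm,
\[
\sum_v\sum_{s>\varphi_t}\min\Bigl\{1,\frac{d_v}{2s}\Bigr\}
=O\Bigl(\sum_v\log\Bigl(2+\frac{d_v}{\varphi_t}\Bigr)\Bigr)=O\Bigl(n\log\frac2{\theta_t}\Bigr).
\]
Since $\sum_{t\le\tau}\log(2/\theta_t)=O(\log(1/\eps))$, these tests make $O(n\log^2(1/\eps))$ expected queries in total. This is within the claimed bound because $\eps\ge1/n$. Aborting at $100$ times this expectation adds $0.01$ to the failure probability. Each round takes time $O(n\log n\log(1/\eps))$.
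\end{proof}

\section{From the Decomposition to a Nearly Linear Time PTAS}\label{sec:ptas}

The algorithm of Theorem~\ref{thm:rank} minimizes $\hat\Phi$ over all orders. We now show that it is enough to minimize over a short list in each block.

\begin{thm}\label{thm:ptas}
For $0<\eps\le1/2$, an order of cost at most $(1+\eps)\OPT$ can be found with probability at least $0.9$, using $O(n\log n\log(1/\eps)+n/\eps^2)$ queries and $2^{O(\eps^{-12})}n\log n$ time.
\end{thm}

Fix a reference order and radii. With $H$ as in Lemma~\ref{lem:cut}, put $D_v=4\rho_v+H(v)$. This is an upper bound on the number of pairs of $R$ containing $v$, and $\sum_vD_v\le9S$.

\begin{lem}\label{lem:list}
Let $U\subseteq V$ have $m$ elements. With at most $m/\eps^2$ expected queries and $2^{O(\eps^{-12})}m$ expected time, one can produce a list of orders of $U$ whose best member has expected $W'$-cost at most
\[
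\OPT(W'|_U)+O\Bigl(\eps^3\binom m2+\eps\sum_{v\in U}D_v\Bigr).
\]
\end{lem}
\begin{proof}
Let $k=\lceil\eps^{-3}\rceil$. If $m\le k$, list all orders. Otherwise consider labelings $q:U\to[k]$, each of which orders $U$ by $(q(v),v)$. Cutting an optimal order into $k$ nearly equal pieces gives a labeling $q_0$ of cost at most $\OPT(W'|_U)+O(m^2/k)$.

Divide $U$ arbitrarily into batches $U_1,\dots,U_k$ of size at most $2m/k$. For each $j$, form a pool $A_j$ by including every element of $U$ independently with probability $\lambda=\min\{1,k^2/m\}$. For $v\in U_j$ and $u\in A_j$ with $\{u,v\}\in R$, query the pair independently with probability $\min\{1,1/(\eps^2\lambda D_v)\}$. This costs at most $\eps^{-2}$ expected queries for each $v$. Let $\xi_{uv}$ indicate that $u\in A_j$ and that $\{u,v\}$ either lies outside $R$ or was chosen in this step for $v$.

For the analysis, define $q_j$ from $q_{j-1}$ by relabeling the batch $U_j$ as follows. Let $v\in U_j$, and give all other elements their labels in $q_{j-1}$. If $v$ receives the label $a$, then the pairs containing $v$ cost a constant plus
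\[
f_v(a)=\sum_{u\ne v:\ (q_{j-1}(u),u)<(a,v)}z_{uv},
\]
where $z_{uv}=1$ if $W'$ prefers $v$ to $u$, and $z_{uv}=-1$ otherwise. Replace $z_{uv}$ by $z_{uv}\xi_{uv}/\E\xi_{uv}$ to get an estimate $\hat f_v$. Let $q_j(v)$ be its smallest minimizer.

The labeling $q_{j-1}$ is independent of the samples for batch $j$. Given $q_{j-1}$, the errors $\hat f_v(a)-f_v(a)$ are partial sums of a single sequence of independent centered variables. Their total variance is
\[
\sum_u\Bigl(\frac1{\E\xi_{uv}}-1\Bigr)\le\frac{m^2}{k^2}+\eps^2D_v^2 .
\]
By Doob's $L^2$ inequality, the largest error has expectation at most $2(m/k+\eps D_v)$. Relabeling $v$ alone raises the cost by at most twice that error. Relabeling all of $U_j$ at once adds at most $2$ for each pair within $U_j$. Summing over $j$, the expected cost of $q_k$ exceeds that of $q_0$ by $O(m^2/k+\eps\sum_vD_v)$.

The algorithm does not know $q_0$. However, $q_k$ is determined by the samples together with the restrictions of $q_{j-1}$ to $A_j$, for $j=1,\dots,k$. The algorithm tries all $k^N$ values of these restrictions, where $N=\sum_j|A_j|$, and lists the resulting orders. Each takes time $m\operatorname{poly}(k,N)$. Finally,
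\[
\E(2k)^N\le(1+2k\lambda)^{mk}\le e^{2k^4},
\]
which gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Run $\Loc(W,\eps,1/100,0)$, let $\cQ=\Cut(W',\pi,\rho,\eps)$, and apply Lemma~\ref{lem:list} to each block. By (C1), the error terms in that lemma sum to $O(\eps S)$. By (L2), (C2) and Markov's inequality, with probability at least $0.97$ we have (L1), and some concatenation of listed orders has $\Phi\le\OPT+O(\eps S)$.

Now construct $\hat\Phi$ by Lemma~\ref{lem:sample}, with failure probability $1/100$. On orders respecting $\cQ$, it is a constant plus a sum of one term for each block. So we can minimize it over all concatenations by scanning each list separately. Evaluating a listed order of $U$ takes time $O(|U|\log n)$, plus the number of sampled pairs within $U$. As in Theorem~\ref{thm:rank}, the minimizer has cost $\OPT+O(\eps S)=(1+O(\eps))\OPT$. Abort if the queries or the time exceed $100$ times their expected bounds, and rescale $\eps$.
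\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $0<\eps\le1$ and $2^{-\sqrt n}\le\delta\le1/3$, and consider randomized adaptive algorithms that succeed with probability at least $1-\delta$ on every tournament.
\begin{enumerate}
\item[(a)] Finding an order of cost at most $(1+\eps)\OPT$ takes $\Omega(\min\{n^2,\,n\log n\log\frac1{\eps\delta}+n/\eps^2\})$ queries.
\item[(b)] For fixed $c>0$ and $\eps\ge n^{-0.01}$, finding an $(\eps,c)$-good decomposition takes $\Omega(n\log n\log\frac1{\eps\delta})$ queries.
\end{enumerate}
\end{thm}

We may assume that no pair is queried twice.

\subsection{Every Scale Must Be Tested}

Put $\omega=n^{0.55}$. Call an order $\sigma_0$ a \emph{rough solution} if some order $\sigma$ of cost at most $(1+\eps)\OPT$ has $|\sigma(v)-\sigma_0(v)|\le\omega$ for all $v$.

\begin{lem}\label{lem:rough}
Let $n^{-0.01}\le\eps\le1$ and $2^{-\sqrt n}\le\delta\le1/3$. Suppose an algorithm makes at most $Q$ queries and, on every tournament with $\OPT\le n\log^2n$, finds a rough solution with probability at least $1-\delta$. Then $Q=\Omega(n\log n\log\frac1{\eps\delta})$.
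\end{lem}
\begin{proof}
Start from the transitive tournament on $[n]$. For each $u\le n/2$ and each power $s$ of $20$ in $[n^{0.6},n^{0.9}]$, define the \emph{strip} $(u,s)$ to be the set of pairs $\{u,w\}$ with $s/20<w-u\le s$. There are $N=\Theta(n\log n)$ strips, and they are disjoint. To \emph{activate} a strip, reverse each of its pairs independently with probability $19/20$. The expected number of reversed pairs is $0.9025s$. Except with probability $e^{-\Omega(n^{0.6})}$, at least $0.85s$ are reversed.

\emph{Dependence on $\delta$.} On the transitive tournament, a rough solution ranks every element within $\omega$ of its index. Some strip $(u,s)$ receives at most $Q/N$ queries in expectation on this input. Let $j=\lfloor10Q/N\rfloor$. With probability at least $2/3-1/10>1/2$, the algorithm outputs a rough solution and makes at most $j$ queries to that strip.

Now activate this strip alone. Each such run is unchanged with probability at least $20^{-j}$. If at least $0.85s$ pairs were reversed, then moving $u$ to rank $u+s$ shows that $\OPT\le0.15s$. But an order that ranks every element within $2\omega$ of its index violates all the reversed pairs, so the unchanged output is wrong. Therefore
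\[
20^{-j}/2\le\delta+e^{-\Omega(n^{0.6})}\le1.2\,\delta .
\]
It follows that $j=\Omega(\log(1/\delta))$, and so $Q=\Omega(N\log(1/\delta))$.

\emph{Dependence on $\eps$.} By the first part we may assume $\eps<1/256$. Put $j=\frac12\log_{20}(1/\eps)$, and suppose $Q\le Nj/10$. Activate each strip $(u,s)$ independently with probability $1/s$. Call the resulting tournament \emph{typical} if
\begin{enumerate}
\item[(i)] the sum of $s$ over the active strips is at most $2N$;
\item[(ii)] every active strip $(u,s)$ has at least $0.85s$ reversed pairs;
\item[(iii)] no $u$ has two active strips.
\end{enumerate}
The tournament is typical with probability $1-o(1)$. For (i), the sum has mean $N$ and variance at most $n^{0.9}N$. For (iii), the expected number of exceptions is $O(n^{-0.2})$. A typical tournament has $O(n^{0.4}\log n)$ active strips, and $\OPT\le C_W(\mathrm{id})\le2N$. It suffices to show that a deterministic algorithm succeeds on this distribution with probability $o(1)$.

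Let $\sigma_0$ be the output. Call a strip $(u,s)$ \emph{neglected} if it received at most $j$ queries, none of them revealed a reversed pair, and $|\sigma_0(u)-u|\le2\omega$. The transcript determines which strips are neglected. Given the transcript, the strips remain independent, and a neglected strip is active with probability at least $20^{-j}/s=\sqrt\eps/s$.

Let $M$ be the sum of $s$ over the strips that are both active and neglected. Given a transcript with at least $N/2$ neglected strips, $M$ has mean at least $\sqrt\eps N/2$, and its variance is at most $n^{0.9}$ times its mean. By Chebyshev's inequality, the event
\begin{equation}\label{eq:rare}
\text{at least $N/2$ strips are neglected, and }M<\sqrt\eps N/4
\end{equation}
has probability $o(1)$. We finish by showing that success on a typical tournament implies (\ref{eq:rare}).

Let $\sigma$ witness that $\sigma_0$ is a rough solution. Then $C_W(\sigma)\le4N$, so $\dfoot(\sigma,\mathrm{id})\le12N$ by (\ref{eq:dist}). Hence $X=\{v:|\sigma(v)-v|>\omega\}$ has size $O(n^{0.45}\log n)$. A strip that is not neglected received more than $j$ queries, or is active, or has $u\in X$. There are at most $N/10+o(N)$ such strips, so at least $N/2$ are neglected.

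View $\sigma$ as a placement. For each active neglected strip $(u,s)$ in turn, move $u$ to position $u+s$. By (iii), no element moves twice, so $u$ starts within $3\omega$ of its index. It therefore passes at most $s+o(s)$ elements. It passes every $w$ that forms a reversed pair with it in the strip, except possibly when $w\in X$, when $w$ was already moved, or when $w\ge u+s-\omega$. There are $o(s)$ exceptions. By (ii), the move saves at least $0.85s-0.15s-o(s)\ge s/2$. Consequently
\[
M/2\le C_W(\sigma)-\OPT\le\eps\OPT\le2\eps N<\sqrt\eps N/8,
\]
which gives (\ref{eq:rare}).
\end{proof}

\subsection{Small Biases Must Be Estimated}

\begin{lem}\label{lem:coin}
For $0<\eps\le1/400$, finding an order of cost at most $(1+\eps)\OPT$ with probability at least $2/3$ takes $\Omega(\min\{n^2,n/\eps^2\})$ queries.
\end{lem}
\begin{proof}
Divide $V$ into nearly equal halves $T$ and $A$, and give each $u\in T$ an independent uniform sign $z_u$. Let $\gamma\le1/2$. For $u\in T$ and $a\in A$, let $u$ be preferred to $a$ with probability $(1+\gamma z_u)/2$. Orient all other pairs by fair coins. Given $z$, all orientations are independent.

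Let $\sigma_{ua}=1$ if $\sigma$ puts $u$ before $a$, and $\sigma_{ua}=-1$ otherwise. Then
\[
\E[C_W(\sigma)\mid z]=\frac12\binom n2-\frac\gamma2|T||A|\,\mu(\sigma),\qquad
\mu(\sigma)=\frac1{|T||A|}\sum_{u\in T,\,a\in A}z_u\sigma_{ua},
\]
and $\max_\sigma\mu(\sigma)=1$. By Lemma~\ref{lem:vc}, there is an absolute constant $K$ such that, with probability at least $0.95$, every order has cost within $Kn^{3/2}$ of this conditional mean. Take $\gamma=100\eps+200K/\sqrt n$. On that event, every $\sigma$ with $\mu(\sigma)<0.9$ satisfies
\[
C_W(\sigma)-\OPT\ge\gamma n^2/100-2Kn^{3/2}=\eps n^2>\eps\OPT .
\]

Consider a deterministic algorithm with $Q$ queries and output $\hat\sigma$. The posterior mean $\mu_u$ of $z_u$ is a martingale starting at $0$. It changes only when a pair $\{u,a\}$ with $a\in A$ is queried. An answer $x=\pm1$ then replaces it by $(\mu_u+\gamma x)/(1+\gamma x\mu_u)$, a change of at most $2\gamma$. So at the end $\sum_u\E\mu_u^2\le4\gamma^2Q$, and
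\[
\E\mu(\hat\sigma)\le\frac1{|T|}\sum_u\E|\mu_u|\le2\gamma\sqrt{Q/|T|}.
\]
If $Q\le|T|/(200\gamma)^2$, this is at most $0.01$. Since $\mu\ge-1$, we then have $\Pr[\mu(\hat\sigma)\ge0.9]\le1.01/1.9<0.54$. The success probability is therefore below $0.59$. Hence $Q=\Omega(n/\gamma^2)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), a $(1+\eps)$-approximate order is a rough solution. If $\eps\ge n^{-1/2}$, then Lemma~\ref{lem:rough} with accuracy $\max\{\eps,n^{-0.01}\}$ gives $\Omega(n\log n\log\frac1{\eps\delta})$. Lemma~\ref{lem:coin} gives the term $n/\eps^2$, which is dominated by the first term when $\eps>1/400$. If $\eps<n^{-1/2}$, then Lemma~\ref{lem:coin} gives $\Omega(n^2)$.

For (b), suppose $\OPT\le n\log^2n$. By local chaos, every big block $U$ of an $(\eps,c)$-good decomposition satisfies $c\,\eps^2\binom{|U|}2\le\OPT$. So every block has size $O(n^{0.51}\log n)$, which is at most $\omega$. By approximate optimality, any order respecting the decomposition is then a rough solution. Apply Lemma~\ref{lem:rough}.
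\end{proof}

\end{document}
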